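\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\HyperCom}{HyperCom}

\begin{document}

\title{The homology operad of moduli spaces of points on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

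\begin{abstract}
We describe by generators and relations the rational homology operad of the compactified moduli spaces of labelled points on $S^n$ modulo M\"obius transformations, for every $n\ge 2$. The relations were left open by Botvinnik and Suciu. For odd $n$, the operad is generated by a commutative associative product and antisymmetric multiderivations, with no further identities. For even $n\ge4$, it is generated by the product and symmetric operations whose failure to be derivations is again symmetric. For $n=2$, it is a quotient of the hypercommutative operad. All these operads are Koszul.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two stable pointed curves of genus zero can be glued at marked points, so their moduli spaces form an operad. In the 1990s, the work of Keel \cite{Ke}, Kontsevich and Manin \cite{KM}, and Getzler \cite{Ge} showed that the homology of this operad is generated by the fundamental classes, subject only to the associativity equations of quantum cohomology. Such a presentation encodes the homology of infinitely many spaces, together with all gluing maps between them, in a short list of identities.

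\subsection*{Moduli of points on spheres}
The operad just mentioned is the hypercommutative operad $\HyperCom$. Its counterpart for points on the circle was found by Etingof, Henriques, Kamnitzer and Rains \cite{EHKR}. The rational homology of the real loci $\overline{M}_{0,\ell}(\R)$ is generated by a commutative product and one antisymmetric ternary bracket, which satisfy the Leibniz rule and a Jacobi-type identity.

For $n\ge2$, consider $\ell$ distinct labelled points on $S^n$ modulo the full M\"obius group. This moduli space has a compactification $\Mbar_\ell(S^n)$ by stable trees of spheres, each sphere being taken modulo its own M\"obius group. It appears in the work of Botvinnik \cite{Bo} on degenerations of scalar-flat metrics, and its topology was studied by Botvinnik and Suciu \cite{BS}. Choosing an output label $o$, we obtain the operad
\[
\calP_n(I):=H_\bullet\bigl(\Mbar_{I\sqcup\{o\}}(S^n),\Q\bigr).
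\]
Botvinnik and Suciu computed its components as representations of symmetric groups for $n\equiv2,3\pmod 4$, and their dimensions for $n\equiv0\pmod4$. They reduced the case $n\equiv1\pmod 4$ to an injectivity statement. For $n\equiv2,3\pmod4$, they also found the generators \cite[Th.~12.2, Prop.~12.13]{BS}. They left the relations open, pointing out that these call for the full cohomology ring, which for $n=3$ they determined up to thirteen labels.

\subsection*{New results}
We find the relations for all $n\ge2$ and in all arities (Theorem \ref{th:main}). The operad $\calP_n$ contains a commutative associative product, and the answer is expressed through the \emph{Leibniz defect} of an operation $p$,
\[
\delta p(a,b,\ldots):=p(ab,\ldots)-a\,p(b,\ldots)-b\,p(a,\ldots).
\]
Apart from the product, the generators and relations are as follows.
\begin{itemize}
\item For odd $n$, the generators $\theta$ are totally antisymmetric, and the relations are $\delta\theta=0$.
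\item For even $n\ge4$, the generators $\theta$ are totally symmetric, and the relations say that $\delta\theta$ is totally symmetric.
\item For $n=2$, one takes $\HyperCom$ and sets the generators of odd arity equal to zero.
\end{itemize}
For example, a $\calP_3$-algebra is a commutative algebra equipped with an antisymmetric $k$-ary multiderivation of degree $k-1+4j$ for each odd $k\ge5$ and each $1\le j\le (k-3)/2$. Unlike on the circle, no Jacobi-type identity holds. We also prove that all the operads $\calP_n$ are Koszul. As a by-product, the additive description of \cite{BS} extends to all $n\ge2$ (Corollary \ref{cor:species}).

The odd case is the substantial one, and we treat it without computing the cohomology ring. We write $\R^n=\R\oplus\R^{n-1}$, replace the second summand by its $d$-fold multiple, and let $d\to\infty$. Direct limits of this kind, for operads of wonderful models, appear in the work of Dotsenko, Hoefel, Shadrin and Solomadin \cite[Sec.~8]{DHSS}. In the limit, the generators are represented by relative cycles made of collision-free configurations, and their Leibniz defects can be computed. An algebraic retraction then brings us back to $d=1$.

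\subsection*{Further questions}
The operad $\overline{M}_{0,\bullet}(\R)$ is not formal \cite{KW}, and we do not know for which $n\ge2$ the operad $\Mbar_\bullet(S^n)$ is. Nor do we describe how the generators behave under permutations that move the output label.

\subsection*{Structure of the paper}
Section \ref{sec:rec} collects the results that we use. In Section \ref{sec:shapes}, we define operads of trees of shapes and give a criterion for their homology to have a basis of forests. In Sections \ref{sec:even} and \ref{sec:odd}, we construct the generators and establish the relations for even and odd $n$ respectively. In Section \ref{sec:main}, we prove that there are no other relations.

\subsection*{Conventions}
Homology and cohomology have rational coefficients. We follow \cite{LV} for operads, and write operadic identities using variables of degree zero. A \emph{multiderivation} is an operation whose Leibniz defect in every argument vanishes. For a finite set $I$, we put $V_I:=\R^I/\R(1,\ldots,1)$. For $\varnothing\ne A\subseteq I$, we put $I/A:=(I\setminus A)\sqcup\{\star\}$, and write $J/A$ for the image of $J\subseteq I$ in $I/A$. Throughout, $s:=\lfloor n/2\rfloor$, the letter $S$ denotes a set of $s$ positive integers, and $\|S\|$ is the sum of its elements.

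\section{Recollections}\label{sec:rec}

\subsection{Shape spaces}
Let $K_{n,m}$ be the quotient of the unit sphere of $\R^m\otimes\R^n$ by $O(n)$. Equivalently, it is the space of positive semidefinite forms on $\R^m$ of trace one and rank at most $n$. We need its cohomology only for even $n$. The groups were computed by Kendall, Barden, Carne and Le \cite{KBCL}, and the statement below is part of \cite[Th.~F]{BS}.

\begin{theorem}\label{th:gram}
Let $s\ge1$. The space $\widetilde H^\bullet(K_{2s,m})$ has a basis of classes $\chi_S$ of degree $s-1+4\|S\|$, indexed by the sets $S$ with $2\max S+1\le m$. Put $\chi_S=0$ for all other $S$. Then the map induced by any linear injection $\R^{m'}\to\R^m$ pulls $\chi_S$ back to $\chi_S$. For $s\ge2$, all products of classes of positive degree vanish.
\end{theorem}

In \cite{BS} the injections are isometric; any linear injection is homotopic to an isometric one through injections. For $s=1$, the space $K_{2,m}$ is the quotient of $\mathbb{C}P^{m-1}$ by conjugation, so its cohomology ring is generated by the square of the hyperplane class.

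\subsection{Gr\"obner bases and quantum monomials}\label{sec:order}
Suppose that an operad is given by generators and relations, and fix an admissible order of shuffle tree monomials \cite{DK}. A monomial is \emph{normal} if it is not divisible by the leading term of any of the relations. Normal monomials span the operad, and the relations form a Gr\"obner basis exactly when the normal monomials are linearly independent. An operad with a quadratic Gr\"obner basis is Koszul \cite{DK,Ho}.

We use the following order of Dotsenko \cite{Do}. Consider the monoid generated by $x,y,q$, with $q$ central and $yx=xyq$. It is an ordered monoid if the elements $x^ky^lq^m$ are compared by the triples $(-k,l,m)$ lexicographically. In particular,
\begin{equation}\label{eq:qm}
x^2\prec x\prec xy\prec yx\prec y .
\end{equation}
Assign $x$ or $y$ to each generator of a free shuffle operad, and to each leaf of a tree monomial assign the product of the letters on the path from the root to that leaf. Comparing the resulting sequences lexicographically gives a partial order compatible with compositions.

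\section{Operads of trees of shapes}\label{sec:shapes}

\subsection{The definition}
A \emph{target} is a pair $(E,\Gamma)$, where $E$ is a Euclidean space of dimension at least two and $\Gamma\subseteq O(E)$ is a closed subgroup. For $|I|\ge2$, an \emph{$I$-shape} is a non-constant map $I\to E$ modulo translations, dilations and $\Gamma$. The $I$-shapes form the quotient $K(I)$ of the unit sphere of $V_I\otimes E$ by $\Gamma$, which is compact, connected and semialgebraic. A shape can be pulled back along a surjection, and it can be restricted to a subset on which it is not constant.

\begin{definition}
Let $Q(I)\subseteq\prod_{J\subseteq I,\,|J|\ge2}K(J)$ consist of the families $(q_J)$ such that, whenever $J\subseteq J'$, the shape $q_{J'}$ is either constant on $J$ or restricts to $q_J$. For $|I|=1$, this is a point. The composition $Q(I/A)\times Q(A)\to Q(I)$ sends $(q,q')$ to the family whose $J$-component is $q'_J$ if $J\subseteq A$, and is the pullback of $q_{J/A}$ otherwise.
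\end{definition}

This is an operad, functorial in the target, and it has forgetful maps $Q(I)\to Q(J)$ for $\varnothing\neq J\subseteq I$. For the target $(\mathbb{C},U(1))$, we recover the description of $\overline{M}_{0,I\sqcup\{o\}}$ as a wonderful model \cite{DCP}. We put
\[
\calP(I):=H_\bullet(Q(I)),\qquad \calG(I):=\widetilde H_\bullet(K(I)).
\]
The projection $q\mapsto q_I$ gives a map $\calP(I)\to\calG(I)$, taken to be zero in degree zero. A homogeneous element of positive degree is called a \emph{lift} of its image. Note that
\begin{equation}\label{eq:inner}
p\circ_\star p'\text{ maps to zero in }\calG(I)\text{ if }p\text{ has arity at least two and }p'\text{ has positive degree},
\end{equation}
because the $I$-component of such a composition does not depend on the inner factor.

\begin{proposition}
For the target $(\R^n,O(n))$, the operad $Q$ is isomorphic to the operad of the spaces $\Mbar_{I\sqcup\{o\}}(S^n)$. In particular, $\calP=\calP_n$.
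\end{proposition}

\begin{proof}
Let $q\in Q(I)$. The shape $q_I$ partitions $I$ into classes of coinciding points, and determines $q_J$ for every $J$ not contained in one class. The remaining components form an arbitrary point of the product of the spaces $Q(B)$ over these classes $B$. By induction, points of $Q(I)$ are stable rooted trees with a collision-free shape at each vertex. Adding a point at infinity at each vertex turns them into stable trees of conformal spheres.

By \cite[Th.~D]{BS}, these are also the points of the compact space $\Mbar_{I\sqcup\{o\}}(S^n)$, and the shape at the root vertex depends continuously on the point. Applying this after each forgetful map gives a continuous bijection $\Mbar_{I\sqcup\{o\}}(S^n)\to Q(I)$. It is a homeomorphism, and on both sides composition is grafting of trees.
\end{proof}

\subsection{Adding one subset at a time}
An \emph{upper family} on $I$ is a family $\calB$ of subsets of cardinality at least two which contains $I$ and is closed under passing to supersets. Define $Q_\calB\subseteq\prod_{J\in\calB}K(J)$ by the same conditions as $Q(I)$. The smallest upper family gives $K(I)$, and the largest one gives $Q(I)$.

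Any upper family other than $\{I\}$ can be written as $\calB\sqcup\{J\}$, where $J$ is a minimal member and $\calB$ is an upper family. Then $\calB/J:=\{L/J\colon L\in\calB\}$ is an upper family on $I/J$. Both $\calB$ and $\calB/J$ have fewer members than $\calB\sqcup\{J\}$, and ``induction on upper families'' refers to the number of members.

\begin{lemma}\label{lm:les}
There is a long exact sequence, natural in the target,
\begin{equation}\label{eq:les}
\cdots\to H_\bullet(Q_{\calB/J})\otimes\calG(J)\to H_\bullet(Q_{\calB\sqcup\{J\}})\to H_\bullet(Q_\calB)\xrightarrow{\ \partial\ }H_\bullet(Q_{\calB/J})\otimes\calG(J)\to\cdots ,
\end{equation}
whose first map is induced by composition.
\end{lemma}

\begin{proof}
Let $Z\subseteq Q_\calB$ be the closed set where $q_L$ is constant on $J$ for all $L\supsetneq J$. Suppose that $q\in Z$ and that $L\in\calB$ meets $J$. Then $q_{L\cup J}$ is constant on $J$, hence not constant on $L$, so it determines $q_L$. Thus pullback of shapes identifies $Q_{\calB/J}$ with $Z$. No member of $\calB$ is contained in $J$, so the preimage of $Z$ in $Q_{\calB\sqcup\{J\}}$ is $Z\times K(J)$.

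A point outside $Z$ has exactly one preimage. Indeed, suppose that $L,L'\supsetneq J$ and that neither $q_L$ nor $q_{L'}$ is constant on $J$. The shape $q_{L\cup L'}$ is non-constant on one of the two sets, say on $L$. It then restricts to $q_L$, so it is non-constant on $J$, and hence on $L'$. Therefore $q_L$ and $q_{L'}$ have the same restriction to $J$, and this restriction is the only possible $q_J$.

Thus $Q_\calB$ is the pushout of $Z\leftarrow Z\times K(J)\hookrightarrow Q_{\calB\sqcup\{J\}}$, and all these spaces are compact and semialgebraic. Cancelling the summand $H_\bullet(Z)$ of $H_\bullet(Z\times K(J))$ in the Mayer--Vietoris sequence gives \eqref{eq:les}.
\end{proof}

In particular, all $Q(I)$ are connected. Hence the class of a point in arity two is a commutative associative product in $\calP$.

\subsection{The basis of forests}
Let $I$ be totally ordered. A \emph{forest} on $I$ is a family $\calN$, possibly empty, of subsets of cardinality at least two, any two of which are nested or disjoint. The set $\inp(A)$ of \emph{inputs} of $A\in\calN$ consists of the maximal members of $\calN$ properly contained in $A$, together with the elements of $A$ lying in none of them. We order the inputs by their minima.

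Suppose that lifts of a basis of $\calG(k)$ have been chosen for the relevant arities $k$. Decorate each $A\in\calN$ with one of the chosen lifts of arity $|\inp(A)|$, compose along each tree of $\calN$, and multiply the results with each other and with the unused variables. We call the resulting elements of $\calP(I)$, defined up to sign, the \emph{forest elements}.

\begin{lemma}\label{lm:forest}
Suppose that $\calP(k)\to\calG(k)$ is surjective for $2\le k\le|I|$. Then, for any choice of lifts, the forest elements form a basis of $\calP(I)$, and $\partial=0$ in all the sequences \eqref{eq:les} for $I$.
\end{lemma}

\begin{proof}
We show by induction on upper families that the images of the forest elements with $\calN\subseteq\calB$ form a basis of $H_\bullet(Q_\calB)$. For $\calB=\{I\}$, these are the class of a point and a basis of $\calG(I)$.

Consider $\calB\sqcup\{J\}$. The basis of $H_\bullet(Q_\calB)$ comes from $Q(I)$, so $\partial=0$ and \eqref{eq:les} is a short exact sequence. In a forest $\calN\subseteq\calB\sqcup\{J\}$ containing $J$, the set $J$ is minimal. The corresponding forest elements are thus exactly the elements $w\circ_\star g$, where $w$ is a forest element for $\calB/J$ and $g$ is a chosen lift of arity $|J|$. By induction, their images form a basis of the subspace $H_\bullet(Q_{\calB/J})\otimes\calG(J)$.
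\end{proof}

This proof uses only exact sequences and the K\"unneth formula. Hence Lemmas \ref{lm:les} and \ref{lm:forest} also hold for an increasing sequence of targets, with every homology group replaced by its direct limit.

\section{Spheres of even dimension}\label{sec:even}

In this section, $n=2s$ and the target is $(\R^n,O(n))$. We call $S$ \emph{admissible} for a finite set $J$ if $2\max S+2\le|J|$.

\subsection{The case \texorpdfstring{$n\ge4$}{n>=4}}
For $J\subseteq I$, let $\chi_{S,J}\in H^\bullet(Q(I))$ be the pullback of $\chi_S$ from $K(J)\cong K_{n,|J|-1}$. A \emph{standard monomial} is a product $\prod_{A\in\calN}\chi_{S_A,A}$, where $\calN$ is a forest and each $S_A$ is admissible for $\inp(A)$. The classes $\chi_{S,J}$ are known to generate the cohomology ring \cite{BS}; we need a more precise statement.

\begin{proposition}\label{prop:standard}
Let $n\ge4$ be even. The standard monomials form a basis of $H^\bullet(Q(I))$, and those with at least two factors span the square of the ideal $H^{>0}(Q(I))$.
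\end{proposition}

\begin{proof}
We show by induction on upper families that the standard monomials with $\calN\subseteq\calB$ form a basis of $H^\bullet(Q_\calB)$. Consider the dual of \eqref{eq:les}. By Theorem \ref{th:gram}, a standard monomial with $J\in\calN$ maps, up to sign, to the tensor product of the corresponding standard monomial for $\calB/J$ with $\chi_{S_J}$. These tensor products form a basis of $H^\bullet(Q_{\calB/J})\otimes\widetilde H^\bullet(K(J))$. So the dual sequence is short exact, and the first claim follows.

For the second claim, let $J_1,\ldots,J_r\subseteq J$ be subsets of cardinality at least two such that every map constant on each $J_i$ is constant on $J$. Then, for any $S_1,\ldots,S_r$,
\begin{equation}\label{eq:cover}
\prod_{i=1}^r(\chi_{S_i,J_i}-\chi_{S_i,J})=0 .
\end{equation}
(For hyperplane classes on wonderful models, relations of this form go back to \cite{DCP,Yu}.) Indeed, the open sets $U_i\subseteq Q(I)$ where $q_J$ is not constant on $J_i$ cover $Q(I)$. On $U_i$, move the points labelled by $J\setminus J_i$ linearly to the point with a fixed label in $J_i$. This is a homotopy from $q_J$ to a pullback of $q_{J_i}$. By Theorem \ref{th:gram}, the $i$-th factor vanishes on $U_i$, which proves \eqref{eq:cover}.

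The square of $H^{>0}$ is spanned by the monomials $\chi_{S_1,J_1}\cdots\chi_{S_r,J_r}$ with $r\ge2$. We show that each of them is a combination of standard monomials with $r$ factors, by descending induction on $\sum|J_i|$. If two of the sets coincide, the monomial vanishes by Theorem \ref{th:gram}. If $J_1$ and $J_2$ meet and are not nested, then \eqref{eq:cover} with $J=J_1\cup J_2$ gives
\[
\chi_{S_1,J_1}\chi_{S_2,J_2}=\chi_{S_1,J_1}\chi_{S_2,J}+\chi_{S_1,J}\chi_{S_2,J_2},
\]
and the induction hypothesis applies.

It remains to treat a monomial $\prod_{A\in\calN}\chi_{S_A,A}$, where $\calN$ is a forest and some $S_A$ is not admissible for $\inp(A)$. Let $A_1,\ldots,A_t$ be the inputs of $A$ that belong to $\calN$, and let $A_0\subseteq A$ contain exactly one element of each input. Then $\chi_{S_A,A_0}=0$. Relation \eqref{eq:cover} for $A_0,\ldots,A_t\subseteq A$ becomes $\chi_{S_A,A}\prod_{j\ge1}\chi_{S_{A_j},A_j}=0$, so the monomial vanishes.
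\end{proof}

For $S$ admissible for $I$, let $\theta_{S,I}\in\calP_n(I)$ be the element of the dual basis that corresponds to $\chi_{S,I}$. It is totally symmetric, since permutations fix $\chi_{S,I}$ and permute the standard monomials up to sign.

\begin{proposition}\label{prop:even}
Let $a,b\in I'$ be distinct, and let $S$ be admissible for $I=I'/\{a,b\}$. Then $\delta\theta_{S,I}=\theta_{S,I'}$. In particular, $\delta\theta_{S,I}$ is totally symmetric.
\end{proposition}

\begin{proof}
Each of the three terms of $\delta\theta_{S,I}$ is the image of $\theta_{S,I}$ under a continuous map $Q(I)\to Q(I')$. By Proposition \ref{prop:standard}, both sides therefore vanish on products of classes of positive degree, and it suffices to evaluate them on the classes $\chi_{S',J}$.

The term $\theta_{S,I}(ab,\ldots)$ takes the value one if $S'=S$ and $J/\{a,b\}=I$, and zero otherwise. The sets $J$ in question are $I'\setminus\{a\}$, $I'\setminus\{b\}$ and $I'$. The terms $a\,\theta_{S,I}(b,\ldots)$ and $b\,\theta_{S,I}(a,\ldots)$ take the value one on $\chi_{S,I'\setminus\{a\}}$ and on $\chi_{S,I'\setminus\{b\}}$ respectively, and vanish on the other classes. Only $\chi_{S,I'}$ survives in the difference.
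\end{proof}

We write $\theta_S$ for the operation $\theta_{S,I}$ of the smallest possible arity $|I|=2\max S+2$.

\subsection{The case \texorpdfstring{$n=2$}{n=2}}
The map of targets $(\mathbb{C},U(1))\to(\R^2,O(2))$ gives a map of operads $\overline{M}_{0,I\sqcup\{o\}}\to Q(I)$ that is invariant under complex conjugation. Let $m_I\in\calP_2(I)$ be the image of the fundamental class. For odd $|I|$, conjugation reverses the orientation, so $m_I=0$. The defining relations of $\HyperCom$ \cite{Ge} then say that, for odd $|I|\ge3$, the element
\begin{equation}\label{eq:wdvv}
\sum_{\substack{\{a,b\}\subseteq J\subsetneq I\\ |J|\text{ even}}}m_{I/J}\circ_\star m_J
\end{equation}
does not depend on the pair $\{a,b\}\subseteq I$. For even $|I|$, every term of those relations contains a generator of odd arity.

For $|I|=2$, the operation $m_I$ is the product. For $|I|=2j+2\ge4$, we put $\theta_{\{j\}}:=m_I$. The map $\overline{M}_{0,I\sqcup\{o\}}\to\mathbb{C}P^{2j}$ is birational, so $\theta_{\{j\}}$ lifts a generator of the one-dimensional space $H_{4j}(K(I))$.

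\section{Spheres of odd dimension}\label{sec:odd}

In this section, $n=2s+1\ge3$. Our goal is to show that every class in $\calG(I)$ lifts to a multiderivation.

\subsection{Multiples of the target}
For $d\ge1$, consider the target
\[
\bigl(\R\oplus(\R^d\otimes\R^{2s}),\ O(1)\times O(2s)\bigr).
\]
We mark the corresponding objects by the superscript $(d)$. The superscript $(\infty)$ refers to direct limits of homology groups as $d\to\infty$.

\begin{lemma}\label{lm:split}
The map $Q^{(1)}\to Q$ to the operad of the target $(\R^n,O(n))$ induces isomorphisms $\calG^{(1)}\cong\calG$ and $\calP^{(1)}\cong\calP_n$.
\end{lemma}

\begin{proof}
The fibre of $K^{(1)}(I)\to K(I)$ over a shape whose affine span has dimension $r$ is $\R P^{2s}/O(n-r)$. This is $\R P^{2s}$ for $r=n$, and the cone over $\R P^{r-1}$ otherwise. All fibres are rationally acyclic, so the Vietoris--Begle theorem gives the first isomorphism. The second follows from \eqref{eq:les} and the five lemma, by induction on upper families.
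\end{proof}

A shape in $K^{(d)}(I)$ is represented by a pair $(v,w)$ with $v\in V_I$ and $w\in(V_I\otimes\R^d)\otimes\R^{2s}$. Hence $K^{(d)}(I)$ is the join of the real projective space $\mathbb{P}(V_I)$ with $Y^{(d)}(I):=K_{2s,\,d(|I|-1)}$. It follows that $\calG^{(d)}(I)=0$ for even $|I|$, while for odd $|I|$
\begin{equation}\label{eq:join}
\calG^{(d)}(I)\cong H^{\mathrm{BM}}_{|I|-1}(V_I)\otimes\widetilde H_\bullet\bigl(Y^{(d)}(I)\bigr).
\end{equation}
Here $H^{\mathrm{BM}}$ is Borel--Moore homology, so the first factor is the sign representation. By Theorem \ref{th:gram}, the map $\calG^{(1)}\to\calG^{(\infty)}$ is injective. Moreover, for odd $k$, the space $\calG^{(1)}(k)$ is a sum of sign representations, one of degree $k-2+s+4\|S\|$ for each $S$ with $2\max S+3\le k$.

\subsection{Relative cycles in the limit}
Let $L^{(d)}(I)\subseteq K^{(d)}(I)$ be the set of shapes for which the tensor $w\in(V_I\otimes\R^d)\otimes\R^{2s}$ has rank at most one, and let $D^{(d)}(I)\subseteq Q^{(d)}(I)$ be its preimage. Restriction of shapes does not increase this rank, and pullback preserves it. We have
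\[
L^{(d)}(I)=\mathbb{P}(V_I)*\mathbb{P}(V_I\otimes\R^d),
\]
so the reduced homology of $L^{(d)}(I)$ vanishes in the limit.

Put $B_d:=K_{2s,d}$, and let $B_d^\circ$ be the complement of the rank one locus $\R P^{d-1}\subseteq B_d$. Let
\[
C:=\varinjlim H^{\mathrm{BM}}_\bullet(B_d^\circ)=\varinjlim\widetilde H_\bullet(B_d).
\]
The diagonal induces the reduced coproduct $\xi\mapsto\sum\xi'\otimes\xi''$ on $C$. By Theorem \ref{th:gram}, it is zero for $s\ge2$. For $s=1$, the space $C$ has a basis $\xi_j$, $j\ge1$, with $\xi_j$ of degree $4j$ and coproduct $\sum_{0<i<j}\xi_i\otimes\xi_{j-i}$.

Choose $\nu\in V_I$ with pairwise distinct coordinates. For $v\in V_I$ and a unit tensor $\beta\in\R^d\otimes\R^{2s}$, the configuration $(v,\nu\otimes\beta)$ has no collisions, so it determines a point of $Q^{(d)}(I)$. This defines a map
\[
\Phi_I\colon V_I\times B_d^\circ\to Q^{(d)}(I)\setminus D^{(d)}(I).
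\]
Consider its composite with the projection to
\[
K^{(d)}(I)\setminus L^{(d)}(I)\cong (V_I/\pm1)\times\bigl(Y^{(d)}(I)\setminus\mathbb{P}(V_I\otimes\R^d)\bigr).
\]
Up to rescaling $v$, this composite is the product of the quotient map and the closed embedding $\beta\mapsto\nu\otimes\beta$. It is proper, and hence so is $\Phi_I$. For odd $|I|\ge3$, we obtain a map
\[
\gamma_I\colon H^{\mathrm{BM}}_{|I|-1}(V_I)\otimes C\to H_\bullet\bigl(Q^{(\infty)}(I),D^{(\infty)}(I)\bigr).
\]
Since $\dim V_I$ is even, the same description and Theorem \ref{th:gram} show that the composite of $\gamma_I$ with the map to $H_\bullet(K^{(\infty)}(I),L^{(\infty)}(I))=\calG^{(\infty)}(I)$ is an isomorphism.

The map $\gamma_I$ does not depend on $\nu$. Indeed, after replacing $d$ by $2d$, we may take for $\nu$ any collision-free configuration in $\R^2$, and a path between two such configurations gives a proper homotopy. In particular, $\gamma_I$ is equivariant with respect to bijections.

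Let $T(I)$ be the quotient of $\calP^{(\infty)}(I)$ by the span of all products $pp'$ of two operations. Thus $T(I)=\Q$ for $|I|=1$. For a partition $\pi$ of $I$, the forgetful map $Q^{(d)}(I)\to\prod_{B\in\pi}Q^{(d)}(B)$ followed by these projections gives a map
\[
\Psi_\pi\colon\calP^{(\infty)}(I)\to\bigotimes_{B\in\pi}T(B).
\]
Suppose that $I=I_1\sqcup I_2$ and $p_i\in\calP^{(\infty)}(I_i)$. If a block of $\pi$ meets both $I_1$ and $I_2$, then $\Psi_\pi(p_1p_2)=0$, because the factor corresponding to that block is a product. Otherwise $\pi=\pi_1\sqcup\pi_2$ and $\Psi_\pi(p_1p_2)=\Psi_{\pi_1}(p_1)\otimes\Psi_{\pi_2}(p_2)$. We refer to this as the \emph{multiplicativity} of $\Psi=(\Psi_\pi)_\pi$. Part (c) below is a homological form of the decomposition of \cite[Th.~G]{BS}.

\begin{proposition}\label{prop:limit}
For every $I$ with $|I|\ge2$, the following hold.
\begin{itemize}
\item[(a)] The map to relative homology identifies $T(I)$ with $H_\bullet(Q^{(\infty)}(I),D^{(\infty)}(I))$.
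\item[(b)] The map $\calP^{(\infty)}(I)\to\calG^{(\infty)}(I)$ is surjective.
\item[(c)] The map $\Psi\colon\calP^{(\infty)}(I)\to\bigoplus_\pi\bigotimes_{B\in\pi}T(B)$ is an isomorphism.
\item[(d)] If $|I|$ is even, then $T(I)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|I|$, and choose lifts in all arities less than $|I|$. By Lemma \ref{lm:forest}, for a proper subset $B\subset I$ the space $T(B)$ has a basis of single trees, where we count one variable as a tree. Call a forest element on $I$ \emph{disconnected} if $I\notin\calN$. These are the products of at least two trees, and they span the kernel of $\calP^{(\infty)}(I)\to T(I)$.

Consider a product of trees whose sets of leaves form a partition $\pi'$. By multiplicativity, $\Psi_\pi$ kills it unless $\pi$ refines $\pi'$, and $\Psi_{\pi'}$ sends it to the tensor product of the trees. By this triangularity, the maps $\Psi_\pi$ with $|\pi|\ge2$ send the disconnected forest elements to a basis of $\bigoplus_{|\pi|\ge2}\bigotimes_{B\in\pi} T(B)$. In particular, those elements are linearly independent.

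Lemma \ref{lm:les} holds, with the same proof, for the subspaces of the $Q^{(d)}_\calB$ where the shape of the whole set lies in $L^{(d)}$. The disconnected forest elements define classes in $H_\bullet(D^{(\infty)}(I))$, since the outer product can be represented by a point of $D^{(d)}$. We now repeat the induction of Lemma \ref{lm:forest} for these subspaces. It starts from the acyclicity of $L^{(\infty)}$, and it uses only lifts of arity less than $|I|$. It shows that the disconnected forest elements form a basis of $H_\bullet(D^{(\infty)}(I))$.

Consequently, $H_\bullet(D^{(\infty)}(I))\to\calP^{(\infty)}(I)$ is injective, and its image is the span of products. This proves (a), and (b) follows from (a) and the properties of $\gamma_I$. The triangularity above gives (c). Finally, Lemma \ref{lm:forest} now applies to $I$, so $T(I)$ is spanned by trees in which every vertex has an odd number of inputs. Such a tree has an odd number of leaves, which proves (d).
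\end{proof}

\subsection{The Leibniz rule in the limit}
An ordering $(i_0,\ldots,i_{k-1})$ of $I$ orients $V_I$ by the coordinates $v_{i_j}-v_{i_0}$. For odd $k\ge3$ and $\xi\in C$, define $c^\xi_k\in\calP^{(\infty)}(k)$ by
\[
\Psi_{\{I\}}(c_k^\xi)=\gamma_I([V_I]\otimes\xi),\qquad \Psi_\pi(c_k^\xi)=0\ \text{ for }|\pi|\ge2 .
\]
These operations are totally antisymmetric, and their images span $\calG^{(\infty)}(k)$.

\begin{proposition}\label{prop:defect}
For an ordered set $R$ of $k-1$ variables,
\[
\delta c^\xi(a,b,R)=\sum_{R=R_1\sqcup R_2}\ \sum\pm\, c^{\xi'}(a,R_1)\,c^{\xi''}(b,R_2),
\]
where $R_1$ and $R_2$ are nonempty and of even cardinality. For $s=1$, the sign is the sign $\sgn(R_1,R_2)$ of the unshuffle.
\end{proposition}

\begin{proof}
Put $I'=\{a,b\}\sqcup R$ and $I=I'/\{a,b\}$. For a partition $\sigma$ of $I$ with at least two blocks, the image of $c^\xi$ in $\bigotimes_{B\in\sigma}\calP^{(\infty)}(B)$ is zero. Indeed, applying the isomorphism $\Psi$ to each factor gives the elements $\Psi_{\sigma'}(c^\xi)$ for the refinements $\sigma'$ of $\sigma$, and these vanish.

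We compute $\Psi_\pi(c^\xi(ab,R))$ for each partition $\pi$ of $I'$. For $\pi=\{I'\}$, it vanishes by Proposition \ref{prop:limit}(d). If some block of $\pi$ contains neither $a$ nor $b$, it vanishes by the previous paragraph: the map $Q^{(d)}(I)\to\prod_{B\in\pi}Q^{(d)}(B)$ then factors through the forgetful map of a partition of $I$ with at least two blocks.

The remaining partitions have two blocks, $\{a\}\sqcup R_1$ and $\{b\}\sqcup R_2$. Put $J_i=\{\star\}\sqcup R_i$. We need the image of $c^\xi$ in $T(J_1)\otimes T(J_2)$ under the forgetful map
\[
\phi\colon Q^{(d)}(I)\to Q^{(d)}(J_1)\times Q^{(d)}(J_2).
\]
If $R_1$ or $R_2$ is empty, we obtain the only nonzero component of $\Psi(a\,c^\xi(b,R))$ or of $\Psi(b\,c^\xi(a,R))$. If $R_1$ and $R_2$ have odd cardinality, then $T(J_i)=0$.

Suppose that both are nonempty of even cardinality. Since $J_1$ and $J_2$ meet, an $I$-shape is non-constant on at least one of them. Therefore $\phi$ is a map of pairs from $(Q^{(d)}(I),D^{(d)}(I))$ to the product of the pairs $(Q^{(d)}(J_i),D^{(d)}(J_i))$. By Proposition \ref{prop:limit}(a), we may compute in relative homology. The composite $\phi\circ\Phi_I$ equals $\Phi_{J_1}\times\Phi_{J_2}$, formed using the restrictions of $\nu$, preceded by the isomorphism $V_I\cong V_{J_1}\oplus V_{J_2}$ and the diagonal of $B_d^\circ$. The image is therefore
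\[
\sum\pm\,\gamma_{J_1}([V_{J_1}]\otimes\xi')\otimes\gamma_{J_2}([V_{J_2}]\otimes\xi'').
\]
For $s=1$ all degrees are even, and the only sign comes from comparing the orientations of $\R^R$ and $\R^{R_1}\oplus\R^{R_2}$. The claim now follows from the multiplicativity and injectivity of $\Psi$.
\end{proof}

\begin{proposition}\label{prop:multi}
Every homogeneous class in $\calG^{(\infty)}(k)$ lifts to a multiderivation in $\calP^{(\infty)}(k)$.
\end{proposition}

\begin{proof}
For $s\ge2$, the coproduct of $C$ vanishes, so the operations $c_k^\xi$ are multiderivations.

For $s=1$, we take a logarithm. We allow infinite sums over homological degrees, and put $c_1:=\mathrm{id}$ and $c_k:=\sum_{j\ge1}c_k^{\xi_j}$ for odd $k\ge3$. Proposition \ref{prop:defect} becomes
\begin{equation}\label{eq:grouplike}
c(ab,R)=\sum_{R=R_1\sqcup R_2}\sgn(R_1,R_2)\,c(a,R_1)\,c(b,R_2),
\end{equation}
where the sets $R_i$ have even cardinality and may now be empty.

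We work in the completed free $\mathbb{Z}/2$-graded $\calP^{(\infty)}$-algebra on an odd generator $f$ and even generators $a,b$. For a sequence $p=(p_1,p_3,\ldots)$ of antisymmetric operations of even degree, put
\[
p[f]:=\sum_k\frac{p_k(f,\ldots,f)}{k!},\qquad p'[f](a):=\sum_k\frac{p_k(a,f,\ldots,f)}{(k-1)!}.
\]
The series $p[f]$ is odd and determines $p$. Substitution of series defines a composition of such sequences, which obeys the chain rule $(p\circ r)'[f]=p'[r[f]]\circ r'[f]$.

Equation \eqref{eq:grouplike} says that $c'[f](ab)=c'[f](a)\,c'[f](b)$. (Thus $c$ is a nonlinear algebra homomorphism in the sense of Voronov \cite{Vo}.) By the chain rule, every iterate $c^{\circ m}$, $m\ge0$, satisfies the same identity. Substitution of $c[f]$ for $f$ is a linear operator that is unipotent modulo each arity, so each $(c^{\circ m})_k$ is a polynomial in $m$. Let $g_k$ be its derivative at $m=0$. Differentiating the identity at $m=0$ gives
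\[
g'[f](ab)=g'[f](a)\,b+a\,g'[f](b).
\]
Hence $g_k$ is a multiderivation, and so is each of its homogeneous components. For $k\ge3$, the difference $(c^{\circ m})_k-mc_k$ is a sum of compositions of operations of positive degree. By \eqref{eq:inner}, the operations $g_k$ and $c_k$ therefore have the same image in $\calG^{(\infty)}(k)$ in every degree.
\end{proof}

\subsection{Return to \texorpdfstring{$d=1$}{d=1}}

\begin{lemma}\label{lm:inj}
The map $\calP^{(1)}\to\calP^{(\infty)}$ is injective, and the map $\calP^{(1)}\to\calG^{(1)}$ is surjective.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:limit}(b) and Lemma \ref{lm:forest}, all the maps $\partial$ vanish for $d=\infty$. We show by induction on upper families that $H_\bullet(Q^{(1)}_\calB)\to H_\bullet(Q^{(\infty)}_\calB)$ is injective. For $\calB=\{I\}$, this follows from \eqref{eq:join}. For $\calB\sqcup\{J\}$, the comparison map on $H_\bullet(Q_{\calB/J})\otimes\calG(J)$ is injective, so $\partial$ also vanishes for $d=1$. We obtain a map of short exact sequences that is injective on the outer terms, hence on the middle one. The vanishing of all $\partial$ for $d=1$ gives the second claim.
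\end{proof}

\begin{theorem}\label{th:odd}
For odd $n\ge3$, every homogeneous class in $\calG(k)$ lifts to a totally antisymmetric multiderivation in $\calP_n(k)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lm:split} and \ref{lm:inj}, we may view $\calP_n$ as a suboperad of $\calP^{(\infty)}$. Since $\calG(k)$ is a sum of sign representations, any multiderivation lift can be antisymmetrized. We construct such lifts by induction on $k$.

Choose a graded decomposition $\calG^{(\infty)}=\calG\oplus\calG'$ and bases of the summands. Lift the basis of $\calG'$ to antisymmetric multiderivations, using Proposition \ref{prop:multi}. Lift the basis of $\calG$ to $\calP_n$, using Lemma \ref{lm:inj}, and take antisymmetric multiderivations in arities less than $k$. By Lemma \ref{lm:forest}, the forest elements form a basis of $\calP^{(\infty)}$, and those with all decorations from $\calG$ form a basis of $\calP_n$.

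Let $\calA\subseteq\calP^{(\infty)}$ be the suboperad generated by the product and the chosen lifts of arity less than $k$. Associativity and the Leibniz rule suffice to write every element of $\calA$ in terms of forest elements decorated by these lifts. As those are linearly independent, these identities are defining relations of $\calA$. Hence there is an endomorphism $\rho$ of the operad $\calA$ that kills the lifts from $\calG'$ and fixes the other generators. It is a projection onto $\calA\cap\calP_n$.

Take a class in $\calG(k)$, a lift $h\in\calP_n(k)$, and a lift $g\in\calP^{(\infty)}(k)$ that is a multiderivation. By \eqref{eq:inner} and the forest basis, the kernel of $\calP^{(\infty)}(k)\to\calG^{(\infty)}(k)$ is $\calA(k)$. Thus $u:=h-g$ lies in $\calA(k)$. For the Leibniz defect in any argument, we have $\delta u=\delta h\in\calA\cap\calP_n$, and so
\[
\delta(\rho u)=\rho(\delta u)=\delta h .
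\]
Therefore $h-\rho u\in\calP_n(k)$ is a multiderivation, and it lifts the same class as $h$.
\end{proof}

We denote by $\theta_{S,k}$ such lifts of the basis of $\calG(k)$ described after \eqref{eq:join}.

\section{The homology operad and its properties}\label{sec:main}

\begin{theorem}\label{th:main}
Let $n\ge2$ and $s=\lfloor n/2\rfloor$, and let $S$ run over all sets of $s$ positive integers. The operad $\calP_n$ is generated by a commutative product of degree zero and the operations listed below. Its defining relations are the associativity of the product and the relations listed below.
\begin{enumerate}
\item For odd $n$, there is a totally antisymmetric operation $\theta_{S,k}$ of arity $k$ and degree $k-2+s+4\|S\|$ for each odd $k\ge2\max S+3$. The relations are $\delta\theta_{S,k}=0$.
\item For even $n\ge4$, there is a totally symmetric operation $\theta_S$ of arity $2\max S+2$ and degree $s-1+4\|S\|$. The relations say that $\delta\theta_S$ is totally symmetric.
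\item For $n=2$, the operations are as in \textup{(2)}, and the relations say that \eqref{eq:wdvv} does not depend on $\{a,b\}$. Thus $\calP_2$ is the quotient of $\HyperCom$ by the ideal generated by its generators of odd arity.
\end{enumerate}
These relations form a quadratic Gr\"obner basis. In particular, $\calP_n$ is Koszul.
\end{theorem}

\begin{proof}
Let $\mathcal{O}$ be the operad with this presentation. By Theorem \ref{th:odd}, Proposition \ref{prop:even} and \eqref{eq:wdvv}, there is a morphism $\mathcal{O}\to\calP_n$. Write $\mu$ for the product and $\theta$ for any other generator. There are finitely many shuffle tree monomials of each arity, and we order them in three steps. First, a monomial with fewer vertices labelled $\theta$ is greater. Second, we use the order of Section \ref{sec:order}, with $\mu\mapsto x$ and $\theta\mapsto y$. Third, we break ties by the path-lexicographic order.

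Write $\theta\circ_{ij}\mu$ for the quadratic monomial in which the variables $i$ and $j$ are multiplied. By \eqref{eq:qm}, applied to the first leaf, it is greater than every monomial with $\mu$ at the root and $\theta$ above it. It is also greater than the monomials with two vertices labelled $\theta$, which occur in \eqref{eq:wdvv}. Since $yx\prec y$ and $x^2\prec x$, the smallest of the monomials $\theta\circ_{ij}\mu$ is $\theta\circ_{12}\mu$, and the smallest of the monomials $\mu\circ_{ij}\mu$ is $\mu\circ_{12}\mu$. The leading terms of the relations are therefore
\begin{itemize}
\item the monomials $\mu\circ_{ij}\mu$ with $\{i,j\}\ne\{1,2\}$;
\item for odd $n$, all the monomials $\theta\circ_{ij}\mu$;
\item for even $n$, the monomials $\theta\circ_{ij}\mu$ with $\{i,j\}\ne\{1,2\}$.
\end{itemize}

In a normal monomial, every iterated product is thus a left comb whose factors are ordered by their minimal leaves. For odd $n$, no product is substituted into any $\theta$, so the normal monomials are the forest elements for the lifts $\theta_{S,k}$.

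For even $n$, a product may be substituted only into the first argument of $\theta_S$, and all its factors must precede the other arguments. So the normal monomials are the forest elements built from the operations
\[
\theta_S(a_1\cdots a_{l-k+1},\,a_{l-k+2},\ldots,a_l),\qquad k=2\max S+2\le l .
\]
The image of such an operation in $\calG(l)$ is the image of the class of $\theta_S$ under an embedding $K(k)\to K(l)$ induced by a linear injection. By Theorem \ref{th:gram}, these images form, up to nonzero scalars, the basis dual to the classes $\chi_S$.

In all cases, Lemma \ref{lm:forest} shows that the normal monomials map to a basis of $\calP_n$. Since they span $\mathcal{O}$, the map $\mathcal{O}\to\calP_n$ is an isomorphism, and the relations form a Gr\"obner basis.
\end{proof}

The next statement was proved in \cite[Th.~G]{BS} for $n\equiv2,3\pmod4$.

\begin{corollary}\label{cor:species}
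For every $n\ge2$, there is an isomorphism of graded species $\calP_n\cong\Com\circ\,\mathcal{T}(\calG)$, where $\mathcal{T}(\calG)$ is the free operad on the species $\calG(I)=\widetilde H_\bullet(K_{n,|I|-1})$.
\end{corollary}

\begin{proof}
We have seen that $\calP_n\to\calG$ is surjective. An equivariant section gives a map of species $\Com\circ\,\mathcal{T}(\calG)\to\calP_n$, which is an isomorphism by Lemma \ref{lm:forest}.
\end{proof}

\begin{remark}
The first generator after the product has arity $n+2$. It contributes $\binom{n+3}{2}$ independent relations in arity $n+3$ for odd $n$, and one fewer for even $n$. These numbers agree with the dimensions of the compactly supported cohomology in degree $\binom{n+2}{2}-1$ of the open moduli space of $n+4$ points on $S^n$, computed by a different method in \cite[Th.~E]{BS}.
\end{remark}

\end{document}
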